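# A short proof of the hydrodynamic limit for TASEP with discontinuous jump rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Kumar and Seppäläinen proved an almost sure hydrodynamic limit for the totally asymmetric simple exclusion process (TASEP) with a discontinuous speed function. We give a short direct proof. The only result about TASEP that it quotes is the invariance of Bernoulli measures at constant rates, and the discontinuities are handled by one mollification lemma. The proof also allows a dense set of discontinuities. For unbounded speeds the published statement needs a proviso, and we determine the exact one.

## 1. Introduction

### 1.1 The theorem

Throughout, the speed function $c:\mathbb R\to(0,\infty)$ has finite one-sided limits at every point, and
$$c(x)=\min\{c(x-),c(x+)\}.\tag{1}$$
In particular, $c$ is lower semicontinuous. By compactness, for every $\kappa>0$ we can remove finitely many points from any bounded open interval so that $c$ oscillates by at most $\kappa$ on each remaining piece. Hence $c$ is locally bounded and has at most countably many discontinuities.

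For each $n\ge1$, let $\eta^n$ be a TASEP on $\mathbb Z$ driven by independent Poisson clocks. The clock at site $i$ has rate $c(i/n)$. When it rings, a particle at $i$ jumps to $i+1$ if that site is vacant. Let $J^n_i(t)$ be the number of these jumps up to time $t$. The joint law of the processes for different $n$ is arbitrary.

Let $\rho_0:\mathbb R\to[0,1]$ be measurable, and put $v_0(x)=\int_0^x\rho_0$. We assume that for all $a<b$,
$$\frac1n\sum_{i=\lfloor na\rfloor+1}^{\lfloor nb\rfloor}\eta^n_i(0)\longrightarrow\int_a^b\rho_0(x)\,dx\quad\text{a.s.}\tag{2}$$

Put $f(p)=p(1-p)$ and $g(y)=\max_{0\le p\le1}\{f(p)-py\}$. Thus $g(y)=0$ for $y\ge1$, and $g(y)=-y$ for $y\le-1$. Define
$$L(x,y)=c(x)\,g\big(y/c(x)\big)=\max_{0\le p\le1}\{c(x)f(p)-py\}\tag{3}$$
and
$$v(x,t)=\sup_w\Big\{v_0(w(0))-\int_0^tL\big(w(s),w'(s)\big)\,ds\Big\}.\tag{4}$$
The supremum is over continuous, piecewise $C^1$ paths $w:[0,t]\to\mathbb R$ with $w(t)=x$.

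Each jump across $x$ uses a particle from the left and a vacancy from the right. The available supply is
$$m(x)=\min\Big\{\int_{-\infty}^x\rho_0,\ \int_x^\infty(1-\rho_0)\Big\}\in[0,\infty].$$
So $v_0-v$ can describe the current in general only if
$$v_0(x)-v(x,t)\le m(x)\qquad\text{for all }x,t.\tag{S}$$
**Condition (S) is automatic when $c$ is bounded.** Indeed, if $c\le K$, the straight paths with velocities $K$ and $-K$ give $v(x,t)\ge v_0(x-Kt)$ and $v(x,t)\ge v_0(x+Kt)-Kt$.

**Theorem.** *Assume (1) and (2). If $c$ is bounded, or more generally if (S) holds, then almost surely, for all $a<b$ and $t\ge0$,*
$$\lim_{n\to\infty}\frac1nJ^n_{\lfloor na\rfloor}(nt)=v_0(a)-v(a,t),\qquad
\lim_{n\to\infty}\frac1n\sum_{i=\lfloor na\rfloor+1}^{\lfloor nb\rfloor}\eta_i^n(nt)=\int_a^bv_x(x,t)\,dx.\tag{5}$$
*The convergence is locally uniform in $a,b,t$. Without (S), almost surely all limit points of $n^{-1}J^n_{\lfloor na\rfloor}(nt)$ lie between $\min\{v_0(a)-v(a,t),\,m(a)\}$ and $v_0(a)-v(a,t)$.*

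The limits (5) are the main theorem of Georgiou, Kumar and Seppäläinen [GKS, Theorem 2.2]. They assume in addition that $c$ has finitely many discontinuities in each compact set. They state no condition at infinity, but one is needed: for some rapidly growing speeds, (4) predicts a positive current in an empty system. Section 5 gives such an example, and shows that their statement is false for every pair $(c,\rho_0)$ that violates (S). The theorem above therefore contains their statement in every case where it is true.

### 1.2 Previous proofs

Rost [Ro] treated constant rates with step initial data. Smooth speeds were treated by Covert and Rezakhanlou [CR] and Bahadoran [Ba], and continuous speeds by Rezakhanlou [R2].

The proof in [GKS] has three stages.

1. It establishes a shape theorem for inhomogeneous last-passage percolation. This uses Rost's theorem, two large deviation theorems, decompositions of microscopic and macroscopic paths, and a continuity estimate for the shape.
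2. It passes to general initial data by the variational coupling, referring to [S1] for the argument.
3. It converts the resulting formula into (4), referring to [S2] for the argument.

Calder [Ca] and Ciech and Georgiou [CG] proved last-passage shape theorems for more general discontinuous environments. Calder also identified the shape as a viscosity solution. Recently Butt, Georgiou and Scalas [BGS] combined [CG] with the variational coupling to treat height-dependent speeds of sublogarithmic growth. For speeds depending only on space, they also characterize the limit as a viscosity solution and as a solution of maximal current. To my knowledge, every existing proof for discontinuous speeds goes through an inhomogeneous last-passage shape theorem.

### 1.3 What is new

The proof below omits all three stages. It uses no last-passage percolation, subadditivity, large deviation theorem or PDE uniqueness theorem. It does not assume Rost's theorem or the result for continuous speeds. Apart from textbook analysis and probability, its only input is the following fact.

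> **Invariance** [Li, Theorem VIII.2.1]. For TASEP with a constant rate, the i.i.d. Bernoulli($\rho$) measure is invariant for every $\rho\in[0,1]$.

There are two main steps. A deterministic inequality (Lemma 1) compares the process locally with stationary constant-rate processes, without any probabilistic estimate on the speed of propagation. A mollification shifted toward the slow side of each jump of $c$ (Lemma 5) then gives both the upper and the lower bound. The complete proof is in Sections 2–4.

The extension to dense discontinuities and the exact condition (S) also appear to be new.

Several ideas are borrowed. Identifying limit points of a monotone growth model by comparison with flat profiles is the method of Rezakhanlou [R1]; see also [BS, Le]. The fact that the dynamics commutes with maxima underlies Seppäläinen's coupling [S1]. Mollifying with Jensen's inequality is classical for convex Hamilton–Jacobi equations. Shifting toward a favourable side goes back to Soner [So], and appears in comparison proofs for discontinuous coefficients such as [DE].

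## 2. Comparison with stationary processes

### 2.1 Heights

The *height process* $z$ of a TASEP $\eta$ is defined by
$$z_0(0)=0,\qquad z_i(t)-z_{i-1}(t)=\eta_i(t),\qquad z_i(t)=z_i(0)-J_i(t).$$
The height $z_i$ is nonincreasing in time and changes only when clock $i$ rings. Checking the four values of $(\eta_i,\eta_{i+1})$ shows that at every such ring,
$$z_i(t)=\max\{z_{i-1}(t-),\ z_{i+1}(t-)-1\}.\tag{6}$$

**Lemma 1.** *Let $z,z'$ be height processes and let $a<b$ be integers. Suppose that at each site $a<i<b$, every ring for $z'$ is also a ring for $z$. Fix $s\ge0$ and put $D=\max_{a\le j\le b}\big(z_j(s)-z'_j(s)\big)$. Then for $a\le i\le b$ and $t\ge s$,*
$$z_i(t)\le B_i(t):=\max\{z'_i(t)+D,\ \ z_a(s),\ \ z_b(s)-(b-i)\}.$$

*Proof.* The inequality holds at time $s$. For $i=a$ and $i=b$ it holds at all later times, because heights do not increase. So a first failure could occur only at one of the locally finitely many rings for $z'$ at a site $a<i<b$. This is also a ring for $z$.

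At that ring, each of the three terms defining $B$ obeys (6), the last two because (6) fixes profiles of slope $0$ or $1$. Hence their maximum obeys (6), and
$$z_i(t)=\max\{z_{i-1}(t-),z_{i+1}(t-)-1\}\le\max\{B_{i-1}(t-),B_{i+1}(t-)-1\}=B_i(t).\qquad\square$$

Write $\mathbb H=\mathbb R\times[0,\infty)$. A rescaled height $n^{-1}z_{\lfloor nx\rfloor}(nt)$ is nondecreasing in $x$ and nonincreasing in $t$. If such functions converge at the rational points of $\mathbb H$ to a continuous function, then they converge locally uniformly, by sandwiching between the points of a fine grid.

**Lemma 2.** *For each $n$, let $\zeta^n$ be the height process of a TASEP with constant rate $r$, started from the Bernoulli($\rho$) measure. Whatever the joint law of these processes, almost surely*
$$n^{-1}\zeta^n_{\lfloor nx\rfloor}(nt)\longrightarrow P(x,t):=\rho x-rf(\rho)t\quad\text{locally uniformly on }\mathbb H.$$

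*Proof.* It suffices to treat a fixed $(x,t)$. Drop the superscript $n$ and write $\sigma_i=\zeta_i-\zeta_{i-1}$. By invariance, the $\sigma_i(s)$ are i.i.d. Bernoulli($\rho$) at each time $s$. Recall that a sum of $k$ independent centred variables bounded by $1$ has $L^4$ norm at most $2\sqrt k$.

Put
$$\Delta_j(s)=\frac1n\sum_{i=1}^n\big(\zeta_j(s)-\zeta_i(s)-\rho(j-i)\big).$$
Each summand is such a sum, so $\|\Delta_j(s)\|_4=O(\sqrt n)$ when $|j|=O(n)$.

Let $N$ be the total number of jumps from the sites $1,\dots,n$ up to time $nt$. Its compensator is
$$A=r\int_0^{nt}\sum_{i=1}^n\sigma_i(s)\big(1-\sigma_{i+1}(s)\big)\,ds,$$
and so $E(N-A)^2=EA=n^2rf(\rho)t$. In the integrand, the terms with even $i$ are independent, as are those with odd $i$. Minkowski's inequality therefore gives $\|A-EA\|_4=O(n^{3/2})$.

Since $N=\sum_{i=1}^n(\zeta_i(0)-\zeta_i(nt))$, for $j=\lfloor nx\rfloor$ we have
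$$\frac{\zeta_j(nt)-\rho j}{n}+rf(\rho)t=\frac{\Delta_j(nt)-\Delta_0(0)}{n}-\frac{A-EA}{n^2}-\frac{N-A}{n^2}.$$
The first two terms on the right have fourth moments $O(n^{-2})$, and the last has second moment $O(n^{-2})$. By Markov's inequality and Borel–Cantelli, all three tend to $0$ almost surely. $\square$

### 2.2 Limit points

Let $z^n$ be the height process of $\eta^n$, and put $u^n(x,t)=n^{-1}z^n_{\lfloor nx\rfloor}(nt)$.

Enlarge the probability space as follows. For each $n$ and each rational $r>0$, make clocks of rate $r$ from those of $\eta^n$: thin clock $i$ if $c(i/n)\ge r$, and otherwise add independent rings at rate $r-c(i/n)$. For each rational $\rho\in(0,1)$, use these clocks to run a TASEP from an independent Bernoulli($\rho$) configuration.

Almost surely, the following hold for all rational values of the parameters.

* The conclusion of Lemma 2 holds for each pair $(r,\rho)$.
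* $u^n(x,0)\to v_0(x)$. This follows from (2).
* The rate-$r$ clock at $\lfloor nx\rfloor$ rings $nr(t-s)+o(n)$ times during $(ns,nt]$. This follows from Borel–Cantelli, since the count is Poisson with fourth central moment $O(n^2)$.

**Fix such an outcome. The rest of the proof is deterministic.**

For rational $x<x'$ and $s<t$, and rational $r\ge\sup_{[x-1,x]}c$, we have
$$0\le u^n(x',t)-u^n(x,t)\le x'-x+\tfrac1n,\qquad 0\le u^n(x,s)-u^n(x,t)\le r(t-s)+o(1).$$
By a diagonal argument, every subsequence of $(u^n)$ has a further subsequence that converges at all rational points. By these bounds, the limit extends to a locally Lipschitz function $u$ on $\mathbb H$, so the convergence is locally uniform. We call such a function $u$ a *limit point*. It is nonincreasing in $t$, has spatial slopes in $[0,1]$, and satisfies $u(\cdot,0)=v_0$.

**Definition.** A *supersolution* is a locally Lipschitz function $U$ on $\mathbb H$ such that
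$$0\le U_x\le1\quad\text{and}\quad U_t+c(x)f(U_x)\ge0\qquad\text{almost everywhere.}$$

By Rademacher's theorem, it is enough to check these inequalities at points with $t>0$ where $U$ is differentiable and $c$ is continuous.

**Lemma 3.** *Let $u$ be a limit point.*

*(a) Let $\phi$ be $C^1$ near $(x,t)$, where $t>0$ and $0\le\phi_x(x,t)\le1$. Suppose that $(u-\phi)(x',t')\le(u-\phi)(x,t)$ for all $(x',t')$ near $(x,t)$ with $t'\le t$. Then $\phi_t+c(x)f(\phi_x)\le0$ at $(x,t)$.*

*(b) The function $u$ is a supersolution.*

*Proof.* Take rational $r>0$ and $\rho\in(0,1)$. Let $P$ be the plane of Lemma 2 and put $W=u-P$. For $0<h\le t$, write $s=t-h$ and $I=[x-rh,x+rh]$. We first show that
$$W(x,t)\le\max_IW(\cdot,s)\quad\text{if }c\ge r\text{ on }I,\tag{7}$$
$$W(x,t)\ge\min_IW(\cdot,s)\quad\text{if }c\le r\text{ on }I.\tag{8}$$

Let $(u_1,u_2)=(u,P)$ in the first case and $(u_1,u_2)=(P,u)$ in the second. By the construction of the clocks, Lemma 1 applies to the corresponding height processes with $a=\lfloor n(x-rh)\rfloor$ and $b=\lfloor n(x+rh)\rfloor$. In the limit it gives
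$$u_1(x,t)\le\max\{u_2(x,t)+D,\ \ u_1(x-rh,s),\ \ u_1(x+rh,s)-rh\},\tag{9}$$
where $D=\max_I(u_1-u_2)(\cdot,s)$. Since $f(\rho)<\min\{\rho,1-\rho\}$, we also have
$$\max\{P(x-rh,s),\ P(x+rh,s)-rh\}<P(x,t).\tag{10}$$
In the first case, $u\le P+D$ on $I\times\{s\}$. By (10), all three terms in the maximum in (9) are then at most $P(x,t)+D$, which proves (7). In the second case, (10) says that the last two terms are smaller than the left side of (9). So $P(x,t)\le u(x,t)+D$, which is (8).

(a) Take $r<c(x)$. By lower semicontinuity, (7) applies for small $h$. Uniformly in $|y|\le rh$,
$$W(x+y,t-h)-W(x,t)\le(\phi_x-\rho)y-\big(\phi_t+rf(\rho)\big)h+o(h),\tag{11}$$
with the derivatives evaluated at $(x,t)$. So (7) gives $\phi_t+rf(\rho)\le r|\phi_x-\rho|$. Let $\rho\to\phi_x$ and $r\uparrow c(x)$.

(b) Suppose that $u$ is differentiable at $(x,t)$ and $c$ is continuous at $x$. Take $r>c(x)$, so that (8) applies for small $h$. Now (11) holds with equality and with $u$ in place of $\phi$. So (8) gives $u_t+rf(\rho)\ge-r|u_x-\rho|$. Let $\rho\to u_x$ and $r\downarrow c(x)$. $\square$

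## 3. Two facts about supersolutions

**Lemma 4.** *The function $v$ is a supersolution.*

*Proof.* Write $y^-=\max\{-y,0\}$. By (3),
$$y^-\le L(x,y)\le y^-+c(x)/4.$$
For any path $w$ we therefore have $v_0(w(0))-v_0(w(h))\le\int_0^h(w')^-\le\int_0^hL(w,w')$. So deleting the first $h$ units of time from a path does not decrease its value in (4). Hence $v$ is nonincreasing in $t$.

Appending a straight segment to a path gives
$$v(x+hy,t+h)\ge v(x,t)-\int_0^hL(x+sy,y)\,ds.\tag{12}$$
Taking $y=0$ shows that $v$ is finite and that $0\le v(x,t)-v(x,t+h)\le hc(x)/4$. Taking $y=(x'-x)/h$ gives
$$v(x',t)\ge v(x',t+h)\ge v(x,t)-(x'-x)^--O(h).$$
Letting $h\to0$ shows that $v(\cdot,t)$ is nondecreasing and $1$-Lipschitz. In particular, $v$ is locally Lipschitz on $\mathbb H$.

At a point where $v$ is differentiable and $c$ is continuous, (12) gives $v_t+yv_x+L(x,y)\ge0$ for every $y$. For $y=c(x)f'(v_x)$, the maximum in (3) is attained at $p=v_x$. The inequality then reads $v_t+c(x)f(v_x)\ge0$. $\square$

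The next lemma turns an almost-everywhere inequality into one that holds everywhere, including along the discontinuities of $c$.

**Lemma 5.** *On any rectangle $Q=[-R,R]\times[0,T]$, every supersolution $U$ is a uniform limit of smooth functions $\phi$ that satisfy*
$$0\le\phi_x\le1\quad\text{and}\quad\phi_t+c(x)f(\phi_x)>0\qquad\text{at every point of }Q.\tag{13}$$

*Proof.* Fix $\kappa>0$. Choose a finite set $F\subset(-R-1,R+1)$ such that $c$ oscillates by at most $\kappa$ on each component of $(-R-1,R+1)\setminus F$.

Choose a smooth, compactly supported $\theta:\mathbb R\to[-1,1]$ that points to the slow side of each $d\in F$. That is, $\theta=1$ near $d$ if $c(d+)\le c(d-)$, and $\theta=-1$ near $d$ otherwise. We claim that for all small $\varepsilon>0$,
$$c\big(x+\varepsilon\theta(x)+\varepsilon y\big)\le c(x)+2\kappa\qquad\text{whenever }|x|\le R,\ |y|<1.\tag{14}$$

Call the shifted point $x'$. The claim is clear if the closed interval between $x$ and $x'$ misses $F$. Otherwise, since $\varepsilon$ is small, this interval contains exactly one point $d\in F$, and $\theta(x)=\theta(d)$. Suppose $\theta(d)=1$; the other case is symmetric. Then $x\le d\le x'$, and (1) gives $c(d)=c(d+)\le c(d-)$. Hence $c(x')\le c(d)+\kappa\le c(x)+2\kappa$, which proves (14).

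Let $(Y,Z)$ be a random vector with a smooth density of compact support in $(-1,1)\times(0,1)$. Define
$$X=\big(x+\varepsilon\theta(x)+\varepsilon Y,\ t+\varepsilon Z\big),\qquad
\phi(x,t)=\frac{E\,U(X)}{1+\varepsilon\|\theta'\|_\infty}+\kappa t.$$
Then $\phi$ is smooth, and $|\phi-U|\le\kappa T+O(\varepsilon)$ on $Q$. Put $p=E\,U_x(X)\in[0,1]$. For small $\varepsilon$,
$$\phi_x=\frac{1+\varepsilon\theta'(x)}{1+\varepsilon\|\theta'\|_\infty}\,p\in[0,1],\qquad\phi_x=p+O(\varepsilon).$$
Now use the supersolution inequality with (14), then Jensen's inequality for the concave function $f$, and then $f\le1/4$:
$$\phi_t\ \ge\ \kappa-(c(x)+2\kappa)\,E f\big(U_x(X)\big)\ \ge\ \kappa-(c(x)+2\kappa)f(p)\ \ge\ \frac\kappa2-c(x)f(p).$$
Thus $\phi_t+c(x)f(\phi_x)\ge\kappa/2-O(\varepsilon)$ uniformly on $Q$. Choose first $\kappa$ small and then $\varepsilon$ small. $\square$

## 4. Proof of the theorem

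Let $u$ be any limit point.

**Lower bound.** Let $w$ be a path in (4), and take a rectangle $Q$ containing its graph. If $\phi$ satisfies (13), then by (3),
$$\frac{d}{ds}\phi(w(s),s)=\phi_t+\phi_xw'\ \ge\ -\big(c(w)f(\phi_x)-\phi_xw'\big)\ \ge\ -L(w,w').$$
Integrate over $[0,t]$. By Lemmas 3(b) and 5 we may let $\phi\to u$ uniformly on $Q$, which gives
$$u(x,t)\ge v_0(w(0))-\int_0^tL(w,w')\,ds.$$
Taking the supremum over $w$ yields $u\ge v$.

**Upper bound.** Fix $Q=[-R,R]\times[0,T]$ and put
$$U(x,t)=\max\{v(x,t),\ \ v_0(-R),\ \ v_0(R)-(R-x)\}.$$
Each of the three functions is a supersolution, by Lemma 4 and because $f(0)=f(1)=0$. At almost every point, the gradient of their maximum equals the gradient of one of them. So $U$ is a supersolution.

We have $u\le U$ on the bottom and the two vertical sides of $Q$, because $u\le v_0$ everywhere and $U\ge v_0$ on those three sides.

If $\phi$ satisfies (13), then by Lemma 3(a) the maximum of $u-\phi$ over $Q$ cannot be attained at a point with $|x|<R$ and $t>0$. It is therefore attained on one of those three sides, and so
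$$\max_Q(u-\phi)\le\max_Q(U-\phi).$$
By Lemma 5 we may let $\phi\to U$ uniformly, which gives $u\le U$ on $Q$.

**Conclusion.** Note that
$$v_0(-R)=v_0(x)-\int_{-R}^x\rho_0,\qquad v_0(R)-(R-x)=v_0(x)-\int_x^R(1-\rho_0).$$
Letting $R,T\to\infty$, we find that every limit point satisfies
$$v(x,t)\ \le\ u(x,t)\ \le\ \max\{v(x,t),\ v_0(x)-m(x)\}.$$
Since $n^{-1}J^n_{\lfloor na\rfloor}(nt)=u^n(a,0)-u^n(a,t)$, this proves the last assertion of the theorem.

Under (S), every limit point equals $v$, so $u^n\to v$ locally uniformly. This gives the first limit in (5). The normalized sum in the second limit equals $u^n(b,t)-u^n(a,t)$. It converges to $v(b,t)-v(a,t)$, which equals $\int_a^bv_x(x,t)\,dx$ because $v(\cdot,t)$ is Lipschitz. $\blacksquare$

## 5. Unbounded speeds

This section is not used in the proof. It shows that (S) is mild and that it excludes only cases where the statement in [GKS] is false. As usual for TASEP, no particles or vacancies enter from infinity.

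**Proposition.**

*(a) Condition (S) holds if $\int_{-\infty}^0(\rho_0+1/c)=\int_0^\infty(1-\rho_0+1/c)=\infty$. In particular, it holds for every $\rho_0$ if $c$ grows at most linearly.*

*(b) If (S) fails, there are deterministic initial configurations satisfying (2) for which (5) fails.*

*(c) Condition (S) fails for $c(x)=1+x^4\sin^2(\pi x)$ and $\rho_0=0$.*

*Proof.* (a) Let $t>0$. The bound $v_0(x)-v(x,t)\le\int_{-\infty}^x\rho_0$ is trivial if the integral is infinite. Otherwise, the hypothesis provides $q<x$ with $\int_q^x1/c>t$.

Since $1/c$ is Riemann integrable on $[q,x]$, there is a step function $\hat c\ge c$ with $\int_q^x1/\hat c>t$. After multiplying $\hat c$ by a constant greater than $1$, we may assume that this integral equals $t$. The path from $q$ with velocity $\hat c(w)$ is piecewise linear, reaches $x$ at time $t$, and has $L=0$. Hence $v(x,t)\ge v_0(q)=v_0(x)-\int_q^x\rho_0$.

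For the other bound, the same construction gives a path from some $q>x$ with velocity $-\hat c(w)$. Along it $L=-w'$, so $v(x,t)\ge v_0(q)-(q-x)=v_0(x)-\int_x^q(1-\rho_0)$.

(b) Suppose $v_0(x)-v(x,t)>m(x)$. Start from the heights $z^n_i(0)=\lfloor nv_0(i/n)\rfloor$, whose increments satisfy (2). There are at most $n\int_{-\infty}^x\rho_0+2$ particles at or to the left of $\lfloor nx\rfloor$, and at most $n\int_x^\infty(1-\rho_0)+2$ vacancies to its right. Each jump from $\lfloor nx\rfloor$ uses up one of each. So $J^n_{\lfloor nx\rfloor}(nt)\le nm(x)+2$, and the first limit in (5) fails.

(c) The identity $\int_0^1(1+M\sin^2\pi x)^{-1}dx=(1+M)^{-1/2}$ shows that $\Lambda=\int_{\mathbb R}1/c$ is finite. Taking $p=1/(2c(x))\le1/2$ in (3) gives $L(x,y)\ge\frac14-\frac{y}{2c(x)}$. Every path therefore has $\int_0^tL\ge t/4-\Lambda/2$. Since $v_0=0$, we get $v_0(x)-v(x,t)>0=m(x)$ for $t>2\Lambda$. $\square$

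In (c) there is no ambiguity about the process. Since $c=1$ at the integers, in any bounded time interval infinitely many clocks on each side of the origin are silent. They cut $\mathbb Z$ into finite blocks that evolve separately. The empty configuration thus stays empty, although (4) predicts a positive current.
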